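\documentclass[envcountsect]{llncs}
\usepackage{amsmath,amssymb,enumerate}

\newcommand{\msotwo}{$\mathrm{MSO}_2$}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\At}{\mathrm{At}}
\newcommand{\Reach}{\mathit{Reach}}
\newcommand{\Path}{\mathit{Path}}
\newcommand{\Union}{\mathit{Union}}

\begin{document}

\title{Counting MSO-Definable Subgraphs of $z$-Topologically Orderable Digraphs: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
De Oliveira Oliveira proved that, given a $z$-topological ordering of an $n$-vertex digraph, the subgraphs that satisfy a monadic second order sentence $\varphi$ and are unions of $k$ directed paths can be counted in time $f(\varphi,k,z)\cdot n^{O(kz)}$, also under constraints on their size and weight. The known proofs go through the theory of slice languages. We give a short proof that uses no slices, automata or graph decompositions, and invokes no earlier theorem. The algorithm scans the vertices and edges once and keeps a single table, which is updated by a two-line recursion.
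\end{abstract}

\section{Introduction}\label{section:Introduction}

On graphs of bounded tree-width, properties written in monadic second order logic with edge set quantification (\msotwo) can be tested efficiently \cite{Courcelle}, and their solutions can be counted efficiently \cite{ALS}. Unless $\mathrm{P}=\mathrm{NP}$, this fails already for acyclic digraphs, since every graph has an acyclic orientation. De Oliveira Oliveira \cite{Oliveira13} showed that tractability returns when the property is asked of subgraphs made of a few directed paths. In this work we give a simpler proof of his theorem.

Let $G=(V,E)$ be a digraph on $n$ vertices, whose vertices and edges may carry labels from a finite alphabet. Paths are directed and simple. An ordering $\omega=(v_1,\dots,v_n)$ of $V$ is \emph{$z$-topological} if, for each $i$, no path has more than $z$ edges with one endpoint in $\{v_1,\dots,v_i\}$ and the other in $\{v_{i+1},\dots,v_n\}$. A subgraph is a \emph{union of $k$ paths} if it equals $p_1\cup\dots\cup p_k$ for paths $p_i$, which may overlap.

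Edge weights are given by a function $w:E\to\Omega$, where $(\Omega,+)$ is a commutative semigroup of size polynomial in $n$ that carries a total order. The order need not be compatible with addition. The weight $w(H)$ of a subgraph is the sum of its edge weights. If $\Omega$ has no neutral element $0$, we adjoin one, as its least element, to serve as the empty sum. As in \cite{Oliveira13} we take $|E|=O(n^2)$; with more parallel edges, read $n+|E|$ for $n$ in the running time.

\begin{theorem}[Main Theorem \cite{Oliveira13}]\label{theorem:Main}
There is a computable function $f$ with the following property. Given an \msotwo{} sentence $\varphi$, positive integers $k$ and $z$, a digraph $G$ on $n$ vertices with weights $w:E\to\Omega$, a $z$-topological ordering of $G$, and a number $l$, one can count in time $f(\varphi,k,z)\cdot n^{O(kz)}$ the subgraphs $H$ of $G$ such that
\begin{enumerate}[(i)]
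\item $H\models\varphi$,
\item $H$ is a union of $k$ paths,
\item $H$ has $l$ vertices,
\item $H$ has maximum weight among the subgraphs satisfying (i)--(iii).
\end{enumerate}
\end{theorem}

Item (iv) spells out the maximum that the algorithm of \cite{Oliveira13} computes. Our proof gives somewhat more. In time $f(\varphi,k,z)\cdot n^{2kz+O(1)}$ it finds the number of subgraphs satisfying (i) and (ii) for every number of vertices and every weight.

\section{Applications}\label{section:Applications}

The applications given in \cite{Oliveira13} carry over unchanged. For example, to count Hamiltonian cycles one lets $\varphi$ describe a directed cycle and takes $k=2$, $l=n$ and trivial weights. Other choices of $\varphi$ count the heaviest planar, bipartite or $3$-colorable subgraphs among the unions of $k$ paths. For fixed $\varphi$ and $k$ these problems are solvable in polynomial time on digraphs of bounded directed path-width, because directed path-width $d$ yields a $(2d+1)$-topological ordering \cite{Oliveira13}.

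\section{Overview of the Proof of Theorem \ref{theorem:Main}}\label{section:Overview}

We regard a subgraph as a subset of $V\cup E$. We list the elements of $V\cup E$, placing each edge just after its earlier endpoint, and decide for one element at a time whether it belongs to the subgraph. At any moment, a union of $k$ paths has at most $kz+1$ chosen elements that are incident with undecided ones. These elements form its \emph{boundary}.

A partial choice is summarized by its \emph{type}. This is the tree of a brute-force evaluation of the sentence, in which a leaf remembers only the true atomic formulas and the values of the variables on the boundary, and in which equal siblings are merged. In Section \ref{section:Types} we show that there are boundedly many types for each boundary, and that the next type can be computed from the current one. In Section \ref{section:Counting} we count the choices of each type. In Section \ref{section:Paths} we apply this to unions of paths and prove Theorem \ref{theorem:Main}.

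\section{Comparison With Existing Work}\label{section:Comparison}

We know of two earlier proofs of Theorem \ref{theorem:Main}. The proof in \cite{Oliveira13} encodes digraphs as words over an alphabet of slices. It builds one automaton for the subgraphs of $G$ and another, independent of $G$, for the sentence. To make the two agree, it develops dilated decompositions, saturated languages, a logical description of $z$-topological orderings, and an expansion that renumbers the frontiers of slices. Further constructions then add weights and sizes. The later theorem for directed tree-width \cite{Oliveira16} carries this machinery over to trees.

Two choices let us do without all of it. First, boundary elements keep the names they have in $G$, so nothing is encoded or renumbered, and there are no two automata to reconcile. Second, the boundary is determined by the decisions already made. Nothing is guessed, and so each subgraph is counted exactly once. We retain two observations from \cite{Oliveira13}: a union of $k$ paths has at most $kz$ edges in each cut, and condition (ii) can be made part of the sentence.

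The tools we use are classical, and our contribution is the way they are put together. Types as nested finite sets come from the composition method of Feferman and Vaught \cite{FV} and Shelah \cite{Shelah}. Closest to our Section \ref{section:Types} are the reduced characteristic trees of Langer, Rossmanith and Sikdar \cite{LRS} and the reduced games of Kneis, Langer and Rossmanith \cite{KLR}, both designed for input graphs of bounded width. For bounded path-width, Ku\v{c}era and Martinek \cite{KM} represent all models of a formula by an ordered decision diagram, and our tables can be viewed as the layers of such a diagram. The idea of tracking the type of a thin solution inside a host of unbounded tree-width also appears in optimization on undirected graphs \cite{FTV,MR}. None of these results is assumed below.

\section{Types of Ordered Subsets}\label{section:Types}

In this section and the next, $D$ is an arbitrary digraph on the set $U=\{u_1,\dots,u_N\}$, together with some subsets of $U$ called \emph{labels}. To tell $D$ apart from $G$ we speak of its \emph{nodes} and \emph{arcs}, and we write $x\to y$ for an arc. We denote by $D[S]$ the labeled subdigraph induced by $S\subseteq U$.

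For $0\le j\le N$ let $U_j=\{u_1,\dots,u_j\}$, and let $R_j$ be the set of nodes of $U_j$ that are joined by an arc, in either direction, to a node outside $U_j$. By definition,
\begin{equation}\label{equation:Boundary}
R_j\cap U_i\subseteq R_i\qquad\text{whenever } i\le j.
\end{equation}

Fix an MSO sentence $\psi$ about such digraphs, with quantifiers over nodes and sets of nodes. We first bring it to a standard form (cf.\ \cite{Thomas}),
\[
Q_1X_1\,\cdots\,Q_qX_q\;\theta ,\qquad Q_a\in\{\exists,\forall\},
\]
where the $X_a$ are set variables and $\theta$ is a Boolean combination of \emph{atoms} of two kinds:
\begin{itemize}
\item $X\not\subseteq Y$, where $X$ is a variable and $Y$ is a variable or a label;
\item $X\to Y$, where $X,Y$ are variables, meaning that $x\to y$ for some $x\in X$ and $y\in Y$.
\end{itemize}
To obtain this form, replace node variables by set variables restricted to singletons, and move all quantifiers to the front. Here a singleton is a minimal nonempty set, and $X$ is nonempty when $\exists Y\,(X\not\subseteq Y)$. Membership, equality and labels become inclusions.

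A \emph{tuple over $U_j$} is a sequence $\bar X=(X_0,X_1,\dots,X_r)$ with $0\le r\le q$ and $X_1,\dots,X_r\subseteq X_0\subseteq U_j$. We think of $X_0$ as the chosen set and of $X_1,\dots,X_r$ as values of the first $r$ variables in $D[X_0]$. Unions and intersections of tuples are taken coordinatewise. When $r=q$, we write $\At(\bar X)$ for the set of atoms of $\theta$ that are true under these values.

\begin{definition}[Type]
The \emph{type} of a tuple $\bar X=(X_0,\dots,X_r)$ over $U_j$ is
\[
\tp_j(\bar X)=
\begin{cases}
\bigl(\At(\bar X),\ \bar X\cap R_j\bigr) & \text{if } r=q,\\[2pt]
\bigl\{\,\tp_j(\bar X,Y) : Y\subseteq X_0\,\bigr\} & \text{if } r<q.
\end{cases}
\]
\end{definition}

Taking $r=0$ defines $\tp_j(S)$ for a set $S\subseteq U_j$. It is a nested set of depth $q$, and we call the pairs at the bottom its \emph{leaves}. Every leaf displays the \emph{boundary} $S\cap R_j$.

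\begin{lemma}\label{lemma:Truth}
From $\tp_j(S)$ one can decide whether $D[S]\models\psi$.
\end{lemma}
\begin{proof}
Call a leaf $(A,\bar B)$ true if $\theta$ holds when exactly the atoms in $A$ are true. For $r<q$, call the type of $(X_0,\dots,X_r)$ true if some member is true (when $Q_{r+1}=\exists$) or all members are true (when $Q_{r+1}=\forall$). By downward induction on $r$, this type is true exactly when $Q_{r+1}X_{r+1}\cdots Q_qX_q\,\theta$ holds in $D[X_0]$ under $X_1,\dots,X_r$. Now take $r=0$. \qed
\end{proof}

\begin{lemma}\label{lemma:Few}
There is a computable number $g=g(\psi,c)$ such that, for each $j$ and each $B\subseteq R_j$ with $|B|\le c$, the sets $S\subseteq U_j$ with boundary $B$ have at most $g$ different types, each with at most $g$ leaves.
\end{lemma}
\begin{proof}
Let $\theta$ have $p$ atoms, and consider the tuples $(X_0,\dots,X_r)$ with $X_0\cap R_j=B$. For $r=q$ they have at most $g_q=2^{p+cq}$ types. For $r<q$ each of their types is a set of types of such tuples with one more coordinate. So it has at most $g_{r+1}$ members, and there are at most $g_r=2^{g_{r+1}}$ such types. Take $g=g_0g_1\cdots g_q$. \qed
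\end{proof}

We now describe the effect of one more node. For $j\ge1$, a type $\tau$ of a tuple over $U_{j-1}$ with $r+1$ coordinates, and a tuple $\bar Z=(Z_0,\dots,Z_r)$ of subsets of $\{u_j\}$, let
\[
F_j(\tau,\bar Z)=
\begin{cases}
\bigl(A\cup\At(\bar B\cup\bar Z),\ (\bar B\cup\bar Z)\cap R_j\bigr) & \text{if } r=q \text{ and } \tau=(A,\bar B),\\[2pt]
\bigl\{\,F_j(\sigma,(\bar Z,Z)) : \sigma\in\tau,\ Z\subseteq Z_0\,\bigr\} & \text{if } r<q.
\end{cases}
\]

\begin{lemma}\label{lemma:Update}
Let $\bar X$ be a tuple over $U_j$, and put $\bar X'=\bar X\cap U_{j-1}$ and $\bar Z=\bar X\cap\{u_j\}$. Then $\tp_j(\bar X)=F_j(\tp_{j-1}(\bar X'),\bar Z)$.
\end{lemma}
\begin{proof}
We use downward induction on $r$. Let $r=q$, write $\tp_{j-1}(\bar X')=(A,\bar B)$, and put $W=R_{j-1}\cup\{u_j\}$. Then $\bar B\cup\bar Z=\bar X\cap W$. By (\ref{equation:Boundary}) we have $R_j\subseteq W$, so the second components agree.

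An atom is true of $\bar X$ when it has a witness: a node of $X\setminus Y$ for $X\not\subseteq Y$, or an arc from $X$ to $Y$ for $X\to Y$. For any set $T$, it is true of $\bar X\cap T$ exactly when such a witness lies inside $T$. A witness that avoids $u_j$ lies inside $U_{j-1}$. A witness that involves $u_j$ lies inside $W$, because every neighbor of $u_j$ in $U_{j-1}$ belongs to $R_{j-1}$. Hence
\[
\At(\bar X)=\At(\bar X\cap U_{j-1})\cup\At(\bar X\cap W)=A\cup\At(\bar B\cup\bar Z),
\]
and the first components agree too.

Let $r<q$. The subsets of $X_0$ are the sets $Y'\cup Z$ with $Y'\subseteq X_0'$ and $Z\subseteq Z_0$. By the induction hypothesis,
\[
\tp_j(\bar X,Y'\cup Z)=F_j\bigl(\tp_{j-1}(\bar X',Y'),(\bar Z,Z)\bigr).
\]
As $Y'$ and $Z$ vary, the left side runs through the members of $\tp_j(\bar X)$, and the right side through the members of $F_j(\tp_{j-1}(\bar X'),\bar Z)$. \qed
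\end{proof}

\section{Counting Subsets Specified by an MSO Sentence}\label{section:Counting}

Call a set $S\subseteq U$ \emph{$c$-narrow} if $|S\cap R_j|\le c$ for all $j$. Let $M$ be a finite commutative monoid, given by its addition table, and let $\mu:U\to M$. We write $\mu(S)=\sum_{u\in S}\mu(u)$.

\begin{theorem}[Narrow Subsets]\label{theorem:Narrow}
There is a computable function $h$ such that, given $\psi$, $c$, the ordered digraph $D$ and $\mu:U\to M$, one can find for all $\gamma\in M$ the number of $c$-narrow sets $S$ with $D[S]\models\psi$ and $\mu(S)=\gamma$, in total time $h(\psi,c)\cdot(N+1)^c\cdot(N+|M|)^{O(1)}$.
\end{theorem}
\begin{proof}
Let $T_j(\tau,\gamma)$ be the number of $c$-narrow sets $S\subseteq U_j$ with $\tp_j(S)=\tau$ and $\mu(S)=\gamma$. We store only nonzero entries. For $j=0$ the only one is $T_0(\tp_0(\emptyset),0)=1$. For $j\ge1$ we start from an empty table $T_j$ and do the following.
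\begin{quote}
For each stored entry $T_{j-1}(\tau,\gamma)$ and each $Z\in\{\emptyset,\{u_j\}\}$, compute $\tau'=F_j(\tau,Z)$. If the boundary displayed in $\tau'$ has at most $c$ nodes, add $T_{j-1}(\tau,\gamma)$ to $T_j(\tau',\gamma+\mu(Z))$.
\end{quote}
To see that this is correct, note that each $S\subseteq U_j$ is $S'\cup Z$ for exactly one pair $S'\subseteq U_{j-1}$, $Z\subseteq\{u_j\}$. Its type is $F_j(\tp_{j-1}(S'),Z)$ by Lemma \ref{lemma:Update}, and $\mu(S)=\mu(S')+\mu(Z)$. Moreover, $S$ is $c$-narrow if and only if $S'$ is $c$-narrow and $|S\cap R_j|\le c$. Indeed, $S\cap R_i=S'\cap R_i$ for $i<j$, and $S\cap R_i\subseteq S\cap R_j$ for $i\ge j$ by (\ref{equation:Boundary}).

The answer for $\gamma$ is the sum of the entries $T_N(\tau,\gamma)$ over the types $\tau$ that are true in the sense of Lemma \ref{lemma:Truth}.

There are at most $(N+1)^c$ boundaries of size at most $c$. By Lemma \ref{lemma:Few}, each table therefore has at most $(N+1)^c\,g\,|M|$ entries. Evaluating $F_j$ visits each of the at most $g$ leaves of $\tau$ at most $2^q$ times, and each visit inspects at most $c+1$ nodes. We keep nested sets sorted and free of repetitions, and store each table in a balanced search tree. The counters have at most $N+1$ bits. So one entry is processed in time polynomial in $N+|M|$ multiplied by a computable function of $\psi$ and $c$, and the bound follows. \qed
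\end{proof}

\section{Subgraphs That Are Unions of $k$ Paths}\label{section:Paths}

Let $D$ now be the subdivision of $G$. Its node set is $V\cup E$, and an edge $e$ from $v$ to $v'$ gives the arcs $v\to e\to v'$. Its labels are $V$, $E$ and the label classes of $G$. We identify a subgraph $H$ with the set $V(H)\cup E(H)$. Then $D[H]$ is just the incidence structure on which \msotwo{} is interpreted: ``$v$ is the source of $e$'' reads $E(e)\wedge v\to e$, and ``$v$ is the target of $e$'' reads $E(e)\wedge e\to v$. We may thus regard $\varphi$ as a sentence about $D[H]$.

\begin{lemma}\label{lemma:Sentence}
From $k$ one can compute a sentence $\Union_k$ such that, for every $S\subseteq V\cup E$, we have $D[S]\models\Union_k$ if and only if $S$ is a subgraph of $G$ that is a union of $k$ paths.
\end{lemma}
\begin{proof}
Let $\Reach(x,y,P)$ say that $x\in P$ and that $y$ lies in every set that contains $x$ and is closed under following arcs into $P$. It holds exactly when $D[P]$ has a directed path from $x$ to $y$. Put
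\begin{align*}
\Path(P)&\equiv\exists x,y\in V\ \bigl[\Reach(x,y,P)\wedge\forall P'\subsetneq P\ \neg\Reach(x,y,P')\bigr],\\
\Union_k&\equiv\exists P_1\cdots\exists P_k\ \Bigl[\,\textstyle\bigwedge_i\Path(P_i)\ \wedge\ \forall x\,\bigvee_i x\in P_i\Bigr].
\end{align*}
If $\Path(P)$ holds, then by minimality $P$ is the node set of a path of $D$ with both ends in $V$, and so it is a path of $G$. Conversely, a path of $G$ induces in $D$ only the arcs between its consecutive elements, so no proper subset of it leads from its first vertex to its last. Thus $\Path(P)$ holds exactly for the paths of $G$ contained in $S$, and the claim follows. \qed
\end{proof}

Given the $z$-topological ordering $(v_1,\dots,v_n)$, we list the nodes of $D$ in $n$ consecutive groups. Group $i$ consists of $v_i$ followed, in any order, by the edges whose earliest endpoint is $v_i$.

\begin{lemma}\label{lemma:Narrow}
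In this ordering of $D$, every union of $k$ paths of $G$ is $(kz+1)$-narrow.
\end{lemma}
\begin{proof}
Let $u_j$ lie in group $i$, so that the vertices outside $U_j$ are $v_{i+1},\dots,v_n$. An edge in $R_j$ has one endpoint among $v_1,\dots,v_i$ and the other among $v_{i+1},\dots,v_n$. Each of the $k$ paths contains at most $z$ such edges. The only vertex that can lie in $R_j$ is $v_i$, because all edges at $v_1,\dots,v_{i-1}$ belong to the first $i-1$ groups, which are contained in $U_j$. \qed
\end{proof}

\paragraph{\bf Proof of Theorem \ref{theorem:Main}.}
Apply Theorem \ref{theorem:Narrow} to $D$ with
\[
\psi=\varphi\wedge\Union_k,\qquad c=kz+1,\qquad M=\mathbb{Z}_{n+1}\times\Omega,
\]
where $\mu(v)=(1,0)$ for $v\in V$ and $\mu(e)=(0,w(e))$ for $e\in E$. By Lemmas \ref{lemma:Sentence} and \ref{lemma:Narrow}, the $c$-narrow sets $S$ with $D[S]\models\psi$ are exactly the subgraphs satisfying (i) and (ii). A subgraph $H$ has at most $n$ vertices, so $\mu(H)$ records $|V(H)|$ and $w(H)$ exactly. We thus obtain, for all $l'\le n$ and $\alpha\in\Omega$, the number of these subgraphs with $l'$ vertices and weight $\alpha$. Output the number for $(l,\alpha)$, where $\alpha$ is the largest weight for which it is nonzero. If $l>n$ or there is no such $\alpha$, output $0$. Since $N=O(n^2)$ and $|M|=n^{O(1)}$, the running time is $f(\varphi,k,z)\cdot n^{2kz+O(1)}$ for a computable $f$. \qed

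\section{Final Comments}\label{section:Conclusion}

The hypothesis on the ordering enters only in Lemma \ref{lemma:Narrow}. The algorithm is therefore correct for any ordering along which the subgraphs satisfying (i) and (ii) have at most $kz$ edges in each cut, however the other paths of $G$ behave.

The tower of exponentials in Lemma \ref{lemma:Few} cannot be avoided by another proof. For $k=z=1$, $l=n$ and $G$ a labeled path, Theorem \ref{theorem:Main} performs MSO model checking on words. Unless $\mathrm{P}=\mathrm{NP}$, this problem has no algorithm whose running time is an elementary function of the sentence times a polynomial in the length of the word \cite{FG}.

\end{document}
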